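\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{property}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{Secret key and private capacity\\ for bound entangled Gaussian states and channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study secret communication by means of Bosonic Gaussian states and
channels with positive partial transpose (PPT). It is shown that Gaussian
bound entanglement can yield a secret key. This holds for every minimal
bound entangled Gaussian state, in particular for the state of Werner and
Wolf. Two-way communication is indispensable here: a Gaussian channel is
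PPT if and only if its environment can reproduce the transposed output.
Hence all PPT Gaussian channels have zero private capacity and all PPT
Gaussian states have zero one-way key. As consequences we obtain
superactivation of the private capacity of Gaussian channels and a
one-letter formula for the quantum capacity of every Gaussian channel whose
complementary channel is PPT.
\end{abstract}

\tableofcontents

\section{Introduction}

The coherent information of a quantum channel compares what the receiver
learns with what the environment learns. For this reason it is relevant both
to the transmission of quantum states and to the transmission of secrets.
Holevo and Shirokov \cite{HS} extended this quantity to infinite dimensions,
with Bosonic Gaussian systems as the main application in view. They related
it to the complementary channel and to the difference of $\chi$-functions
that arises in secret communication.

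The two tasks part company most sharply on states and channels with positive
partial transpose (PPT). No pure entanglement can be distilled from them
\cite{HHH}. Nevertheless in finite dimensions some of them yield a secret key
\cite{HHHO}, even with one-way communication \cite{HPHH}, and this fact led
to superactivation of the quantum capacity \cite{SY}. Entanglement alone does
not guarantee a key, as was shown recently \cite{OAI,DBH}.

A Gaussian state that is not PPT is distillable \cite{GDCZ}, so it yields a
key. Entangled PPT Gaussian states, called bound entangled, were found by
Werner and Wolf \cite{WW} and have been prepared in the laboratory
\cite{DiG}. Their cryptographic value has been studied since 2005
\cite{Nav,NA}, see also \cite{LMA}. Those works concern protocols built from
Gaussian operations, and they obtain no key from PPT states. As far as we
know, for general operations it has remained open whether any PPT Gaussian
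state has a distillable key, and whether any PPT Gaussian channel has positive
private capacity.

The present paper answers both questions, and the answers are opposite.
Theorem~\ref{th-key} shows that every minimal bound entangled Gaussian state,
in any number of modes, has a positive distillable key. Every bound entangled
Gaussian state is such a minimal state subjected to random displacements.
Theorem~\ref{th-ext} shows that for every PPT Gaussian channel the transposed
output can be produced from the environment. So the one-way phenomenon of
\cite{HPHH} has no Gaussian counterpart. The first result uses a non-Gaussian
measurement on two copies of the state. In the second the difficulty is to
find a \emph{real} solution of a matrix completion problem whose complex
solution is obvious.

Section~2 recalls the finite-dimensional notions and two known criteria that
are valid in any dimension. Section~3 contains the Gaussian notation and a
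normal form of minimal states. The relation between a PPT Gaussian channel and
its complementary channel is established in Section~4, and the key is
constructed in Section~5. Section~6 gives applications to capacities.

\section{Finite-dimensional case}

An isometry $W\colon\mathcal H_A\to\mathcal H_B\otimes\mathcal H_E$ defines
the complementary channels $\Phi(\rho)=\mathrm{Tr}_E W\rho W^*$ and
$\widetilde\Phi(\rho)=\mathrm{Tr}_B W\rho W^*$. With $H$ the von Neumann
entropy (logarithms are natural), the coherent information is
\begin{equation}\label{ic}
I_c(\rho,\Phi)=H(\Phi(\rho))-H(\widetilde\Phi(\rho))=-I_c(\rho,\widetilde\Phi).
\end{equation}
Let $\Theta$ be the transposition on the system $B$. A state $\rho_{AB}$ is
PPT if $\rho^\Gamma=(\mathrm{Id}\otimes\Theta)(\rho)\ge0$. A channel $\Phi$ is
PPT if $\Theta\circ\Phi$ is completely positive.

In a \emph{key protocol} two parties use $n$ copies of a state or $n$ uses of
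a channel, arbitrary local operations and public communication. The
eavesdropper holds the purifying systems (the outputs of $\widetilde\Phi$) and
all public messages. The parties obtain keys $\xi,\eta\in\{1,\dots,M\}$. The
protocol has error $\varepsilon$ if $\Pr(\xi\ne\eta)\le\varepsilon$. It has
leakage $\delta$ if the joint state of $\xi$ and the eavesdropper is within
trace distance $\delta$ of a product state with uniform $\xi$.

The supremum of the rates $n^{-1}\log M$ attainable with
$\varepsilon,\delta\to0$ is denoted by $K_\leftrightarrow$. If messages go only
from $A$ to $B$, it is denoted by $K_\to$. The quantum and private capacities
of a channel satisfy $Q(\Phi)\le P(\Phi)\le K_\to(\Phi)$. These definitions and
the two propositions below apply to separable Hilbert spaces as well.

The first proposition concerns the conjugate degradability introduced in
\cite{BDHM}.

\begin{property}\label{pr-zero}
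Suppose that $\Theta\circ\Phi=\Lambda\circ\widetilde\Phi$ for some channel
$\Lambda$. Then every one-way key protocol for $\Phi$ satisfies
$M(1-\varepsilon-\delta)\le1$, so that $P(\Phi)=K_\to(\Phi)=0$. The same bound
holds for a state $\rho_{AB}$ that has an extension $\rho_{ABB'}$ with
$\rho_{AB'}=\rho^\Gamma$.
\end{property}

\begin{proof}
In both cases the eavesdropper can prepare $n$ systems $B'$ whose state, given
$\xi$ and the messages, is the transpose of the state of the $n$ systems $B$.
The receiver obtains $\eta$ by a measurement that depends on the messages. The
transposed operators of this measurement again form a measurement. Applying
it, the eavesdropper obtains $\eta'$ such that $(\xi,\eta')$ has the same
distribution as $(\xi,\eta)$. Hence
$1-\varepsilon\le\Pr(\eta'=\xi)\le1/M+\delta$.
\end{proof}

The second proposition is the fidelity criterion for advantage distillation
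\cite{Mau,TLR}. Its proof is included in the Appendix.

\begin{property}\label{pr-ad}
Let $\rho$ be a state of $AB$, and let $a_0,a_1$ and $b_0,b_1$ be bounded
operators from $\mathcal H_A$ and from $\mathcal H_B$, respectively, into
finite-dimensional spaces. Put
$$
p_{kl}=\Tr(a_k\otimes b_l)\rho(a_k\otimes b_l)^*,\qquad
F=\|(a_0\otimes b_0)\rho(a_1\otimes b_1)^*\|_1 .
$$
If
\begin{equation}\label{crit}
F^4>p_{00}\,p_{01}\,p_{10}\,p_{11},
\end{equation}
then $K_\leftrightarrow(\rho)>0$.
\end{property}

We will use these quantities in the following form. Let
$\Psi\in\mathcal H_A\otimes\mathcal H_B\otimes\mathcal H_E$ purify $\rho$. Each
row of $a_k\otimes b_l$ maps $\Psi$ to a vector in $\mathcal H_E$. Let $M_{kl}$
be the operator whose columns are these vectors. Then
\begin{equation}\label{cols}
p_{kl}=\|M_{kl}\|_2^2,\qquad F=\|M_{00}^*M_{11}\|_1 .
\end{equation}
Thus $F$ is the root fidelity of the operators $M_{00}M_{00}^*$ and
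$M_{11}M_{11}^*$.

\section{Gaussian states and channels}

We use the standard facts on Gaussian systems \cite{Hol,EW}. The canonical
operators $R=(q_1,p_1,\dots,q_m,p_m)$ satisfy $[R_j,R_k]=i\Omega_{jk}$. A real
symmetric matrix $V$ is the covariance matrix of a Gaussian state if and only
if $V+\frac i2\Omega\ge0$. Transposition in the Fock basis acts on the
canonical operators by $T=\mathrm{diag}(1,-1,\dots,1,-1)$, and
$T\Omega T=-\Omega$. So a bipartite Gaussian state is PPT if and only if
$$
N_\pm=V+\tfrac i2\bigl(\Omega_A\oplus(\pm\Omega_B)\bigr)\ge0 .
$$
We put $r_\pm=\dim\ker N_\pm$.

A Gaussian channel transforms covariance matrices by $V\mapsto XVX^{\top}+Y$.
With $\Sigma=X\Omega_AX^\top$, a pair $(X,Y)$ defines a channel if and only if
$Y+\frac i2(\Omega_B-\Sigma)\ge0$. The channel is PPT if and only if
$$
Y+\tfrac i2(\pm\Omega_B-\Sigma)\ge0\quad\text{for both signs.}
$$
Mean values can be removed by local displacements and are taken to be zero.

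Call a bipartite Gaussian state \emph{reduced} if $V_A+\frac i2\Omega_A>0$ and
$V_B+\frac i2\Omega_B>0$, where $V_A,V_B$ are the diagonal blocks of $V$. By
Williamson's theorem every Gaussian state is, up to local Gaussian unitaries,
the product of a reduced state and local vacuum modes. We call this reduced
state its \emph{reduced part}.

\begin{definition}[\cite{WW}]
A PPT Gaussian state with covariance matrix $V$ is \emph{minimal} if no PPT
Gaussian state has a covariance matrix $V'\le V$, $V'\ne V$.
\end{definition}

The reduced part of a minimal state is minimal. By compactness, any PPT
covariance matrix $V$ dominates a minimal one $V'$. The state with matrix $V$
is obtained from the state with matrix $V'$ by a random displacement with
covariance $V-V'$. If the former state is entangled, then so is the latter.

We work in the Bargmann representation. Vectors are entire functions, the
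monomials are orthogonal with $\|\zeta^{\nu}\|^2=\nu!$, and the annihilation
and creation operators are $\partial/\partial\zeta_j$ and $\zeta_j$. A pure
Gaussian state is the exponential of a quadratic form, up to a constant factor.
The variables of $A$, $B$, $E$ are denoted by $\alpha$, $\beta$, $u$.

\begin{property}\label{pr-nf}
Let $\rho$ be a reduced PPT Gaussian state of $m_A+m_B$ modes.
\begin{enumerate}[1)]
\item If $\rho$ is minimal, then
\begin{equation}\label{edge}
m_A=m_B=r_+=r_- .
\end{equation}
\item If \eqref{edge} holds with the common value $d$, then $\rho$ has a
purification
\begin{equation}\label{nf}
\Psi(\alpha,\beta,u)=\varphi(\alpha)\chi(\beta)
\exp\bigl(\hat\alpha^\top U\hat\beta+u^\top(\hat\alpha+\hat\beta)\bigr),
\quad u\in\mathbb C^d .
\end{equation}
Here $\hat\alpha=L_A\alpha$ and $\hat\beta=L_B\beta$ with invertible $L_A,L_B$,
the entire functions $\varphi,\chi$ have no zeros, and $U$ is a unitary
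$d\times d$ matrix.
\item If $U=U^\top$ in \eqref{nf}, then $\rho$ is separable.
\end{enumerate}
\end{property}

\begin{proof}
Take a Gaussian purification $\Psi$. The function $\Psi(0,0,\cdot)$ is a pure
Gaussian vector of $E$, and a Gaussian unitary on $E$ makes it constant. After
this
$$
\Psi=c\exp\bigl(q(\alpha,\beta)+u^\top(L_A\alpha+L_B\beta)\bigr),\quad
q=\tfrac12\alpha^\top S_A\alpha+\tfrac12\beta^\top S_B\beta+\alpha^\top C\beta ,
$$
with some matrices $L_A,L_B$. Hence $\rho$ has the kernel
\begin{equation}\label{kernel}
|c|^2\exp\Bigl(q(\alpha,\beta)+\overline{q(\alpha',\beta')}
+(L_A\alpha'+L_B\beta')^*(L_A\alpha+L_B\beta)\Bigr).
\end{equation}
The sesquilinear part of the exponent defines the Hermitian form
$h_+(\alpha,\beta)=|L_A\alpha+L_B\beta|^2$.

Since $\|(w^\top R)\Psi\|^2=w^*N_+w$, the number $r_+$ is the dimension of the
space of linear combinations of the canonical operators of $AB$ that annihilate
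$\Psi$. Such a combination is determined by its part
$x^\top\partial_\alpha+y^\top\partial_\beta$, and it exists exactly when
$L_Ax+L_By=0$. So $h_+$ has nullity $r_+$.

Partial transposition exchanges $\beta$ and $\bar\beta'$ in \eqref{kernel}. The
state $\rho^\Gamma$ is Gaussian, so by what was just proved its Hermitian form
$$
h_-(\alpha,\beta)=|L_A\alpha|^2+|L_B\bar\beta|^2+2\,\re\alpha^\top C\bar\beta
$$
is nonnegative and has nullity $r_-$.

Suppose that $L_Ax=0$. Then $h_-\ge0$ forces $C^\top x=0$, so the operator
$x^\top(\partial_\alpha-S_A\alpha)$ of the system $A$ annihilates $\Psi$. As
$\rho$ is reduced, $x=0$. Thus $L_A$ is injective, and similarly so is $L_B$.
Both forms $h_\pm$ are therefore positive definite in $\alpha$ alone and in
$\beta$ alone, whence
\begin{equation}\label{rbound}
r_\pm\le\min(m_A,m_B).
\end{equation}

1) The real vectors in the range of $N_\pm$ form a subspace of codimension at
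most $2r_\pm$ in $\mathbb R^{2(m_A+m_B)}$. If $r_++r_-<m_A+m_B$, some real
$e\ne0$ belongs to both ranges. Then $V-tee^\top$ is a PPT covariance matrix for
small $t>0$. So minimality gives $r_++r_-\ge m_A+m_B$, and \eqref{edge} follows
from \eqref{rbound}.

2) Since $r_+=d$, the matrices $L_A$ and $L_B$ have the same $d$-dimensional
range. After a unitary change of the variables $u$ we may discard the other
modes of $E$, which are in the vacuum. Then $L_A,L_B$ are invertible, and
\eqref{nf} holds with $U=(L_A^\top)^{-1}CL_B^{-1}$. With $\gamma=L_B\b\beta$ we
have $h_-=|\hat\alpha|^2+|\gamma|^2+2\,\re\hat\alpha^\top U\gamma$. This form is
nonnegative with nullity $d$ only if all singular values of $U$ equal $1$.

3) Write $U=GG^\top$ with $G$ unitary, and put $\theta=G\tau$ with $\tau$ a real
standard normal vector. For $v=\hat\alpha+\hat\beta$ and
$v'=\hat\alpha'+\hat\beta'$,
$$
\mathsf E\exp\bigl(\theta^\top v+\overline{\theta^\top v'}\bigr)
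=\exp\bigl(\tfrac12v^\top Uv+\tfrac12\overline{v'^\top Uv'}+v'^*v\bigr).
$$
Hence the kernel of $\rho$ equals
$\mathsf E\,\varphi_\theta(\alpha)\chi_\theta(\beta)
\overline{\varphi_\theta(\alpha')\chi_\theta(\beta')}$, where
$\varphi_\theta=\varphi\exp(\theta^\top\hat\alpha-\frac12\hat\alpha^\top U\hat\alpha)$
and $\chi_\theta$ is defined in the same way. Taking the trace gives
$\mathsf E\|\varphi_\theta\|^2\|\chi_\theta\|^2=1$. So these functions have finite
norm almost surely, and $\rho$ is a mixture of product states.
\end{proof}

\section{The relation between a PPT channel and its complementary channel}

The condition $\Theta\circ\Phi=\Lambda\circ\widetilde\Phi$ obviously implies
that $\Phi$ is PPT. By Proposition~\ref{pr-zero} and \cite{HPHH}, the converse
fails in finite dimensions. For Gaussian channels it is true. We construct the
required extension through its covariance matrix, as is done for symmetric
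extensions in \cite{LKAW}.

\begin{theorem}\label{th-ext}
For a Gaussian channel $\Phi$ with any numbers of input and output modes the
following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\Phi$ is PPT;
\item there is a Gaussian channel from $A$ to $BB'$ with the marginals $\Phi$ and
$\Theta\circ\Phi$;
\item $\Theta\circ\Phi=\Lambda\circ\widetilde\Phi$ for some channel $\Lambda$.
\end{enumerate}
Likewise, every PPT Gaussian state $\rho_{AB}$ has a Gaussian extension
$\rho_{ABB'}$ with $\rho_{AB'}=\rho^\Gamma$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $Z$ be the real matrix given by Lemma~\ref{lem-real}
below for $Y$, $\Sigma$ and $\Omega=\Omega_B$. Put
$$
\widehat X=\begin{pmatrix}X\\TX\end{pmatrix},\qquad
\widehat Y=\begin{pmatrix}Y&ZT\\TZ^\top&TYT\end{pmatrix}.
$$
Conjugation by $I\oplus T$ turns
$\widehat Y+\frac i2(\Omega_B\oplus\Omega_B-\widehat X\Omega_A\widehat X^\top)$
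into the matrix \eqref{NZ}, which is nonnegative. So $(\widehat X,\widehat Y)$ is
a Gaussian channel. Its marginals are $(X,Y)$ and $(TX,TYT)$, that is, $\Phi$
and $\Theta\circ\Phi$.

(ii)$\Rightarrow$(iii). A dilation $A\to BB'F$ of this channel is a dilation of
$\Phi$ with the environment $B'F$. Any two channels complementary to $\Phi$ are
obtained from each other by channels \cite{Hol}. It remains to discard $F$.

(iii)$\Rightarrow$(i) is clear.

For a state we may assume that it is reduced. Let $V_{AB}$ be the off-diagonal
block of $V$, and write
$$
V_{AB}^\top\bigl(V_A+\tfrac i2\Omega_A\bigr)^{-1}V_{AB}=J+\tfrac i2\Sigma,
\qquad Y=V_B-J,
$$
with $J$ real symmetric and $\Sigma$ real antisymmetric. The Schur complements
of the first block in $N_\pm$ are $Y+\frac i2(\pm\Omega_B-\Sigma)$, so they are
nonnegative. Take $Z$ from Lemma~\ref{lem-real} and consider
$$
\widehat V=\begin{pmatrix}
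V_A&V_{AB}&V_{AB}T\\
V_{AB}^\top&V_B&(Z+J)T\\
TV_{AB}^\top&T(Z^\top+J)&TV_BT\end{pmatrix}.
$$
After conjugation by $I\oplus I\oplus T$, the Schur complement of the first
block in $\widehat V+\frac i2(\Omega_A\oplus\Omega_B\oplus\Omega_B)$ is again
\eqref{NZ}. So $\widehat V$ is the covariance matrix of the required extension.
\end{proof}

The proof relied on the following lemma.

\begin{lemma}\label{lem-real}
Let $Y$ be a real symmetric matrix and $\Omega,\Sigma$ real antisymmetric
matrices, all of order $2m$. Suppose that
$Y_\pm=Y+\frac i2(\pm\Omega-\Sigma)\ge0$. Then there is a real matrix $Z$ such
that
\begin{equation}\label{NZ}
N(Z)=\begin{pmatrix}Y_+&Z-\frac i2\Sigma\\[2pt]
Z^\top-\frac i2\Sigma&Y_-\end{pmatrix}\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Complex conjugation and convexity give
\begin{equation}\label{family}
Y-\tfrac i2s\,\Omega\pm\tfrac i2\Sigma\ge0,\qquad -1\le s\le1 .
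\end{equation}

Suppose that no real $Z$ satisfies \eqref{NZ}. The matrices $Z$ with
$N(Z)+I\ge0$ form a bounded set. By compactness there is $\delta>0$ such that
no matrix $N(Z)+\delta I$ is positive definite. We separate this real affine
space from the open cone of positive definite matrices and obtain a matrix
$G\ge0$, $G\ne0$, with $\Tr G(N(Z)+\delta I)\le0$ for all real $Z$. The term
linear in $Z$ must vanish, so
$$
G=\begin{pmatrix}G_1&iD\\-iD^\top&G_2\end{pmatrix}\quad\text{with real }D,
$$
and
\begin{equation}\label{neg}
\Tr G_1Y_++\Tr G_2Y_--\Tr D^\top\Sigma<0 .
\end{equation}
Adding a small multiple of $I$ to $G_2$, we may assume that $G_2>0$. Then
$G_1\ge DG_2^{-1}D^\top$.

Write $G_2=B(I+iQ)B^\top$ with $B$ real invertible and $Q$ real antisymmetric.
The matrix $iQ$ has an orthonormal eigenbasis $e_1,\bar e_1,\dots,e_m,\bar e_m$
with eigenvalues $\pm s_k$, $|s_k|<1$. Put $g_k=Be_k$ and
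$f_k=D(B^\top)^{-1}e_k$. Since $B$ and $D$ are real,
\begin{gather*}
G_2=\sum_k\bigl[(1+s_k)g_kg_k^*+(1-s_k)\bar g_k\bar g_k^*\bigr],\qquad
D=\sum_k\bigl[f_kg_k^*+\bar f_k\bar g_k^*\bigr],\\
DG_2^{-1}D^\top=\sum_k\Bigl[\frac{f_kf_k^*}{1+s_k}
+\frac{\bar f_k\bar f_k^*}{1-s_k}\Bigr].
\end{gather*}
Put $c_k=\sqrt{1-s_k^2}$ and $f_k=ic_kx_k$. Using $Y_+\ge0$ and the identity
$\bar f^*Y_\pm\bar f=f^*\overline{Y_\pm}f$, we find
\begin{align*}
\Tr G_1Y_+&\ge2\sum_kx_k^*\bigl[Y-\tfrac i2s_k(\Omega-\Sigma)\bigr]x_k,\\
\Tr G_2Y_-&=2\sum_kg_k^*\bigl[Y-\tfrac i2s_k(\Omega+\Sigma)\bigr]g_k,\\
-\Tr D^\top\Sigma&=4\sum_kc_k\,\re x_k^*\bigl(\tfrac i2\Sigma\bigr)g_k .
\end{align*}
The $k$-th terms add up to twice the value at $x_k\oplus g_k$ of the quadratic
form of
$$
\begin{pmatrix}1&0\\0&1\end{pmatrix}\otimes\bigl(Y-\tfrac i2s_k\Omega\bigr)
+\begin{pmatrix}s_k&c_k\\c_k&-s_k\end{pmatrix}\otimes\tfrac i2\Sigma .
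$$
The second $2\times2$ matrix has the eigenvalues $\pm1$. So this operator is
unitarily equivalent to the direct sum of the two matrices \eqref{family} with
$s=s_k$, and it is nonnegative. This contradicts \eqref{neg}.
\end{proof}

Theorem~\ref{th-ext} and Proposition~\ref{pr-zero} give the following result.

\begin{corollary}\label{cor-zero}
Every PPT Gaussian channel has $P(\Phi)=K_\to(\Phi)=0$. Every PPT Gaussian state
has zero one-way distillable key in each of the two directions. This holds for
arbitrary, not necessarily Gaussian, operations and without energy constraints.
\end{corollary}

\section{Secret key}

The simulation of the receiver used above does not help the eavesdropper once
the receiver can announce which outcomes are to be kept. The next theorem shows
that this makes an essential difference.

\begin{theorem}\label{th-key}
Let $\rho$ be an entangled PPT Gaussian state. Suppose that $\rho$ is minimal
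or, more generally, that its reduced part satisfies \eqref{edge}. Then
$$
K_\leftrightarrow(\rho)>0 .
$$
The same is true for all states in a trace norm neighbourhood of $\rho$.
\end{theorem}

\begin{proof}
We will verify \eqref{crit} for $\rho\otimes\rho$. Both sides of \eqref{crit}
are continuous in the state, so the last assertion will follow too. Local
vacuum modes can be projected out, so we may assume that $\rho$ is reduced. By
Proposition~\ref{pr-nf} it has the purification \eqref{nf} with a unitary matrix
$U\ne U^\top$.

\smallskip
\underline{The measurements}. The state $\rho\otimes\rho$ is purified by
$\Psi\otimes\Psi$, with the variables $(\alpha_1,\alpha_2)$, $(\beta_1,\beta_2)$,
$(u_1,u_2)$. A polynomial $f$ in $2d$ variables defines a linear functional on
the two copies of $A$:
$$
\ell_f(\psi)=f(\partial_{\hat\alpha_1},\partial_{\hat\alpha_2})\,
\frac{\psi(\alpha_1,\alpha_2)}{\varphi(\alpha_1)\varphi(\alpha_2)}
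\bigg|_{\alpha_1=\alpha_2=0}.
$$
It is a finite combination of Taylor coefficients of $\psi$, hence bounded. A
polynomial $g$ defines in the same way a functional $\ell'_g$ on the two copies
of $B$. By \eqref{nf}, the vector
$$
f\star g=(\ell_f\otimes\ell'_g)(\Psi\otimes\Psi)
$$
is a polynomial in $(u_1,u_2)$. We regard $f$ and $g$ as polynomials in the same
variables and make the unitary substitution
$$
x=(u_1+iu_2)/\sqrt2,\qquad z=(u_1-iu_2)/\sqrt2 .
$$
Differentiating \eqref{nf} gives
\begin{equation}\label{star}
1\star g=g,\qquad
x_i\star g=x_ig+\sum_jU_{ij}\frac{\partial g}{\partial z_j},\qquad
z_i\star g=z_ig+\sum_jU_{ij}\frac{\partial g}{\partial x_j}.
\end{equation}

Let $\Delta=\overline{U-U^\top}$ and $s=\sum_{j,k}\Delta_{jk}x_jz_k$. Then
$x_i\star s=x_is+(U\Delta^\top x)_i$ and $z_i\star s=z_is+(U\Delta z)_i$. Since
$\Delta$ is antisymmetric,
\begin{equation}\label{kappa}
\sum_i\langle x_i,x_i\star s\rangle=\kappa,\qquad
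\sum_i\langle z_i,z_i\star s\rangle=-\kappa,
\end{equation}
where
$$
\kappa=\Tr U\Delta^\top=\tfrac12\|U-U^\top\|_2^2>0 .
$$

For a small $t>0$, let $a_0,a_1,b_0,b_1$ be the operators whose rows are the
functionals defined by the following lists of polynomials ($i,j=1,\dots,d$):
$$
\begin{array}{ll}
a_0:\ \ 1,\ \ \sqrt t\,x_i;\qquad\qquad& b_0:\ \ 1+t^2s,\ \ \sqrt t\,z_j;\\[3pt]
a_1:\ \ 1,\ \ \sqrt t\,z_i;& b_1:\ \ 1-t^2s,\ \ \sqrt t\,x_j .
\end{array}
$$
By \eqref{star}, the operators $M_{kl}$ in \eqref{cols} have, up to order, the
columns
$$
\begin{array}{lllll}
M_{00}:&1+t^2s,&\sqrt t\,(x_i+t^2x_i\star s),&\sqrt t\,z_j,&t(x_iz_j+U_{ij});\\[3pt]
M_{11}:&1-t^2s,&\sqrt t\,x_i,&\sqrt t\,(z_j-t^2z_j\star s),&t(x_iz_j+U_{ji});\\[3pt]
M_{01}:&1-t^2s,&\sqrt t\,(x_i-t^2x_i\star s),&\sqrt t\,x_j,&t\,x_ix_j;\\[3pt]
M_{10}:&1+t^2s,&\sqrt t\,(z_i+t^2z_i\star s),&\sqrt t\,z_j,&t\,z_iz_j .
\end{array}
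$$
The order of the columns does not affect \eqref{cols}. All the estimates below
are for $t\to0$ with $U$ fixed.

\smallskip
\underline{The correlation}. Since $U$ is unitary,
$$
\sum_{i,j}\|x_iz_j+U_{ij}\|^2=d^2+d=\sum_{i,j}\|x_ix_j\|^2=\sum_{i,j}\|z_iz_j\|^2 .
$$
So the last group of columns contributes the same amount to all four numbers
$p_{kl}$. Also $\|1\pm t^2s\|^2=1+O(t^4)$. Together with \eqref{kappa} this gives
\begin{equation}\label{pkl}
p_{kl}=p+(-1)^{k+l}\,2\kappa t^3+O(t^4),\qquad p=1+2dt+(d^2+d)t^2 .
\end{equation}
In particular,
\begin{equation}\label{prod}
p_{00}p_{01}p_{10}p_{11}=p^4+O(t^4).
\end{equation}

\smallskip
\underline{The fidelity}. Let $M$ be the operator with the columns
$0,\ \sqrt t\,x_i,\ \sqrt t\,z_j,\ t\,x_iz_j$. Consider the row vectors
$$
w_0=(1,\,0,\,0,\,tU_{ij}),\qquad w_1=(1,\,0,\,0,\,tU_{ji}),
$$
and let $|1\rangle$ be the constant function $1$. Then
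$$
M_{00}=M+|1\rangle w_0+O(t^2),\qquad M_{11}=M+|1\rangle w_1+O(t^2).
$$
The vectors $w_0$ and $w_1$ have equal norms and differ by $O(t)$. Hence there
is a unitary matrix $G$ such that $w_1G=w_0$ and $\|G-I\|=O(t)$, and which acts
only on the first index and on the last group of indices. The columns of $M$
with these indices are $O(t)$, so $M(G-I)=O(t^2)$. It follows that
$\|M_{00}-M_{11}G\|_2=O(t^2)$. By \eqref{cols} and \eqref{pkl},
$$
F\ge\re\Tr M_{00}^*M_{11}G
=\tfrac12\bigl(p_{00}+p_{11}-\|M_{00}-M_{11}G\|_2^2\bigr)
=p+2\kappa t^3+O(t^4).
$$
Thus $F^4\ge p^4+8\kappa t^3+O(t^4)$. In view of \eqref{prod}, condition
\eqref{crit} holds for all sufficiently small $t$.
\end{proof}

In physical terms, each party assigns its bit according to which of two groups
of modes contains a photon, and the two assignments are opposite. When the bits
agree, the contributions of the parties to the eavesdropper's information cancel
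in the leading order. The two-photon term $t^2s$ then creates a correlation of
order $t^3$, whereas the leakage is of order $t^4$.

\begin{example}
The bound entangled state of $2+2$ modes exhibited by Werner and Wolf \cite{WW}
is reduced and has $r_+=r_-=2$. So it yields a secret key. For small $\tau>0$
the Gaussian state with covariance matrix $V+\tau I$ lies in the neighbourhood
given by Theorem~\ref{th-key}, and it has $N_\pm>0$. Hence the PPT Gaussian
states with a positive key form a set with nonempty interior.
\end{example}

\begin{example}\label{ex-ch}
Let $\Phi$ be the two-mode Gaussian channel with
$$
X(q_1,p_1,q_2,p_2)^\top=(q_1,q_2,p_1,-p_2)^\top,\qquad Y=\tfrac1{\sqrt2}\,I .
$$
The matrices $\Omega$ and $\Sigma=X\Omega X^\top$ anticommute, and both square to
$-I$. Hence $Y+\frac i2(\pm\Omega-\Sigma)$ has the eigenvalues $0$ and $\sqrt2$,
each twice. So $\Phi$ is a PPT channel.

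Send through $\Phi$ one half of each of two two-mode squeezed states with local
variance $1$, and call the retained modes $A$. The resulting state has
$$
V_A=I,\qquad V_{AB}=\tfrac{\sqrt3}2\,TX^\top,\qquad
V_B=\bigl(1+\tfrac1{\sqrt2}\bigr)I .
$$
It is reduced. The Schur complements in $N_\pm$ are
$Y+\frac i2(\pm\Omega-\Sigma)$, so $r_\pm=2$. The variances of the four
components of $R_B-XTR_A$ add up to $4(2+1/\sqrt2-\sqrt3)<4$. For a separable
state this sum is at least $2+2$, since $XT$ is orthogonal. So the state is
entangled, and Theorem~\ref{th-key} applies. With Corollary~\ref{cor-zero} we
obtain
$$
P(\Phi)=K_\to(\Phi)=0<K_\leftrightarrow(\Phi).
$$
The key is generated with finite input energy, while the quantum capacity of
$\Phi$ vanishes even with two-way communication.
\end{example}

\begin{remark}
Theorem~\ref{th-key} asserts only that the rate is positive. The protocol uses
heavy postselection and its rate is very small. The theorem also does not decide
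whether \emph{every} bound entangled Gaussian state yields a key. The states
that remain undecided are minimal states with added classical noise beyond the
neighbourhood provided by the theorem.
\end{remark}

\section{On capacities of Gaussian channels}

Smith, Smolin and Yard \cite{SSY} found a two-mode PPT Gaussian channel $\Phi_0$
such that $Q(\Phi_0\otimes\mathcal L)>0$, where $\mathcal L$ is the pure-loss
channel with transmissivity $1/2$. The channel $\mathcal L$ is complementary to
itself, so $P(\mathcal L)=0$. Corollary~\ref{cor-zero} shows that $P(\Phi_0)=0$
as well. Since $P\ge Q$, we obtain the following statement.

\begin{corollary}
The private capacity can be superactivated by Gaussian channels:
$$
P(\Phi_0)=P(\mathcal L)=0,\qquad P(\Phi_0\otimes\mathcal L)>0 .
$$
\end{corollary}

Thus Gaussian superactivation, unlike the construction of \cite{SY}, does not
rest on the private capacity of the PPT channel. Finite-dimensional channels
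with zero private capacity that are not antidegradable were found by Zhu and
Wang \cite{ZW}. To our recollection the same authors have also reported
superactivation of the private capacity in finite dimensions, with the help of a
transposition. We claim only the Gaussian case.

Identity \eqref{ic}, which was extended in \cite{HS} to all input states of
finite entropy, suggests passing to the complementary channel. Let $Q(\Xi,N)$ be
the quantum capacity of a Gaussian channel $\Xi$ under the constraint that the
mean photon number per use is at most $N$. By the coding theorem of Wilde and Qi
\cite{WQ},
\begin{equation}\label{wq}
Q(\Xi,N)=\lim_{n\to\infty}\frac1n\sup_\rho I_c(\rho,\Xi^{\otimes n}),
\end{equation}
where $\rho$ runs over the states with mean photon number at most $nN$.

\begin{corollary}\label{cor-q}
Let $\Xi$ be a Gaussian channel whose complementary channel is PPT. Then
$$
Q(\Xi,N)=\sup_\rho I_c(\rho,\Xi),
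$$
where the supremum is taken over the Gaussian input states of a single use with
mean photon number at most $N$.
\end{corollary}

\begin{proof}
We follow the argument of \cite{BDHM}. Choose the complementary channel $\Phi$ of
$\Xi$ to be Gaussian. Take a Gaussian dilation $A\to BB'F$ of the channel in
Theorem~\ref{th-ext}(ii). Then $\Xi$ is isometrically equivalent to the channel
$A\to B'F$. For an input state $\rho$ of $n$ uses with finite mean photon number
all the entropies below are finite. The states of $B^n$ and $B'^n$ are
transposes of each other, so they have equal entropies. Hence
$$
I_c(\rho,\Xi^{\otimes n})=H(B'^nF^n)-H(B^n)=H(F^n|B'^n).
$$
By subadditivity and concavity of the conditional entropy, this is at most
$nH(F|B')$ evaluated at the average $\bar\rho$ of the $n$ marginals of $\rho$.
Among the states with given first and second moments, the conditional entropy is
maximal at the Gaussian one \cite{EW}. So we may replace $\bar\rho$ by the
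Gaussian state with the same moments, which has mean photon number at most $N$.
This gives the upper bound in \eqref{wq}, and product inputs attain it.
\end{proof}

Corollary~\ref{cor-q} covers channels that are not degradable. For instance, if
$\widetilde\Phi_0$ were degradable, then $\Phi_0\otimes\mathcal L$ would be
antidegradable, contrary to $Q(\Phi_0\otimes\mathcal L)>0$.

\section{Appendix}

\noindent\textit{Proof of Proposition~\ref{pr-ad}.}
Condition \eqref{crit} is invariant under rescaling of each of the operators
$a_k$ and $b_l$. So we may assume that $a_0^*a_0+a_1^*a_1\le I$ and
$b_0^*b_0+b_1^*b_1\le I$. Each party completes its two effects to a measurement
by a third outcome. The outcomes $k,l$ leave the eavesdropper with the finite
rank operator $E_{kl}=M_{kl}M_{kl}^*$. Put
$$
f=\frac{F^2}{p_{00}p_{11}}\le1,\qquad
\lambda=\frac{p_{01}p_{10}}{p_{00}p_{11}} .
$$
Condition \eqref{crit} says that $\lambda<f^2$.

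The parties measure a block of $2n$ copies. The first party accepts with $\xi=0$
if its outcomes are $0101\ldots01$, accepts with $\xi=1$ if they are
$1010\ldots10$, and rejects otherwise. The second party defines $\eta$ by the
same rule. Both announce whether they accept, and only the blocks accepted by
both are kept. This happens with positive probability.

For a kept block, $\Pr(\xi\ne\eta)=e_n=\lambda^n/(1+\lambda^n)$. Given
$\xi=\eta$, the bit $\xi$ is uniform. The two states of the eavesdropper are then
proportional to $(E_{00}\otimes E_{11})^{\otimes n}$ and
$(E_{11}\otimes E_{00})^{\otimes n}$, and their root fidelity is $f^n$. By
Uhlmann's theorem they have purifications with overlap $f^n$. So their Holevo
quantity is at most $h_2((1-f^n)/2)\le\log2-f^{2n}/2$, where $h_2$ is the binary
entropy. Conditioning in addition on whether $\xi=\eta$, we obtain
$$
H(\xi|E)\ge\tfrac12(1-e_n)f^{2n},\qquad
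H(\xi|\eta)\le h_2(e_n)=O(n\lambda^n).
$$
Since $\lambda<f^2$, the difference $H(\xi|E)-H(\xi|\eta)$ is positive for large
$n$. By the Devetak--Winter theorem \cite{DW}, this difference is an achievable
key rate per kept block. \hfill$\square$

\end{document}
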